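\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\JJ{\mathcal J}
\newcommand\NN{\mathcal N}
\newcommand\KK{\mathcal K}
\newcommand\II{\mathcal I}
\newcommand\WW{\mathcal W}
\newcommand\EE{\mathcal E}
\newcommand\An{\mathcal A}
\newcommand\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An action approach to discrete breathers of prescribed energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1997 Flach, Kladko and MacKay predicted how the energies of discrete breathers depend on the lattice dimension. We prove their prediction for Klein--Gordon and Fermi--Pasta--Ulam lattices on $\Z^d$ with hard even potentials, at arbitrary coupling. A Darboux-type argument shows that the energies of least action breathers fill a half-line. It starts at $0$ if and only if $d$ is below the critical dimension. Above the critical dimension, for $d\le4$, its endpoint is attained and every larger energy carries two distinct breathers. We also show that, from the critical dimension on, there is no breather at all of small energy. For $d\ge2$ this holds for smooth single-well potentials with no symmetry or convexity.
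\end{abstract}

\section{Introduction}

This paper deals with time-periodic localized solutions, of prescribed energy, of the lattice equation
\begin{equation}\label{eq}
\ddot u_n+V'(u_n)=\sum_{j=1}^d\Big(U'(u_{n+e_j}-u_n)-U'(u_n-u_{n-e_j})\Big),\qquad n\in\Z^d.
\end{equation}
The conserved energy is
\[
E(u)=\sum_{n\in\Z^d}\Big(\frac12\dot u_n^2+V(u_n)+\sum_{j=1}^dU(u_{n+e_j}-u_n)\Big).
\]
We write
\[
V(q)=\frac{m^2}2q^2+F(q),\qquad U(q)=\frac12q^2+G(q),
\]
where $F,G\in C^2(\R)$ vanish at $0$ with their first two derivatives. We assume that either $m>0$ (Klein--Gordon type lattices) or $V\equiv0$ (Fermi--Pasta--Ulam lattices). The harmonic coupling is normalized by the choice of the time unit and is not assumed small.

The frequencies of linear waves fill the band $[m,\omega_0]$, with $\omega_0^2=m^2+4d$. A \emph{breather} of frequency $\omega>0$ is a nonconstant $2\pi/\omega$-periodic solution of \eqref{eq} such that $\dot u$, $mu$ and $(u_{n+e_j}-u_n)_n$ are continuous functions of time with values in $\ell^2(\Z^d)$, and the usual nonresonance condition holds:
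\begin{equation}\label{nonres}
k\omega\notin[m,\omega_0]\qquad\text{for every integer }k\ge1.
\end{equation}

Breathers have been constructed at weak coupling \cite{MA}, at small amplitude \cite{BPP,Ja}, and by variational methods \cite{AKK,Pa}; see \cite{FG} for a review. Their energies are the subject of a well known conjecture of Flach, Kladko and MacKay \cite{FKM}, based on formal asymptotics and numerics. If the anharmonic terms are of order $|q|^p$, the energy of the breathers issuing from the band edge should behave like
\begin{equation}\label{law}
|\omega-\omega_0|^{\beta},\qquad\beta:=\frac2{p-2}-\frac d2.
\end{equation}
Breather energies should then have a positive lower bound exactly when $\beta\le0$, that is when
\[
p\ge p_c:=2+\frac4d.
\]
For generic smooth potentials this condition reads $d\ge2$. When $p>p_c$ the energy should diverge at both ends of the family, so that each value above its minimum is taken twice.

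Weinstein \cite{We} proved the existence of the threshold for ground states of the discrete nonlinear Schr\"odinger equation, where phase invariance removes time from the problem. For \eqref{eq}, the analysis of \cite{Ka} rests on hypotheses about the bifurcation of breathers from plane waves. Dispersive estimates \cite{CI,SK} exclude small periodic solutions when $p$ is large enough, but the decay on a lattice is slower than $t^{-d/2}$ and this route does not reach $p_c$. As far as we know, the following questions have thus remained open:
\begin{enumerate}
\item[1)] which energies are taken by the breathers of \eqref{eq}, and how many times?
\item[2)] if $p\ge p_c$, is there an energy below which no breather of any frequency exists?
\end{enumerate}

Very large energies are not the difficulty in 1), since they are within the reach of the constrained variational principle of Aubry, Kopidakis and Kadelburg \cite{AKK}. However, a global optimization of this kind, like the one in \cite{We}, only detects solutions that do better than widely spread linear waves. It misses the bottom of the family (see Remark \ref{rem:global}) and is not designed to find the second branch. Nor can one follow a curve of solutions, since none is known to join the band edge to high frequencies.

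De Coster, Dovetta, Galant and Serra \cite{DDGS}, building on \cite{DST}, overcame a similar obstacle for Schr\"odinger equations with prescribed mass. They fix the frequency, consider the least action level as a function of it, and subtract a linear function. At a minimum point of the difference, all ground states have the desired mass. No uniqueness or continuity of the ground states is needed (see \cite{GW} for an extension to indefinite problems). We use this idea with period and energy in place of frequency and mass.

For question 1) we consider hard even potentials of order $p>2$:
\begin{itemize}
\item[$(H_p)$] $F$ and $G$ are even. There is $r>2$ such that $qF''(q)\ge(r-1)F'(q)\ge0$ and $qG''(q)\ge(r-1)G'(q)\ge0$ for $q\ge0$. There is $C>0$ such that $C^{-1}q^{p-1}\le F'(q)+G'(q)\le Cq^{p-1}$ for $0\le q\le1$.
\end{itemize}
The hard $\phi^4$ lattice and the FPU-$\beta$ lattice satisfy $(H_4)$. After the substitution $u_n=(-1)^{n_1+\dots+n_d}x_n$, the potential energy becomes
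\[
\WW(x)=\sum_n\Big(V(x_n)+\sum_{j=1}^dU(x_n+x_{n+e_j})\Big).
\]
Let $\tau_0:=1/\omega_0$. For $\tau\in(0,\tau_0)$ we define the \emph{action} on $X:=H^1_0((0,\pi);\ell^2(\Z^d))$ by
\[
J_\tau(v):=\frac1\pi\int_0^\pi\Big(\frac1{2\tau}|v'(s)|_2^2-\tau\WW(v(s))\Big)ds.
\]
A nonzero critical point $v$, extended to an odd $2\pi$-periodic function, gives the breather
\begin{equation}\label{uv}
u_n(t)=(-1)^{n_1+\dots+n_d}\,v_n(t/\tau)
\end{equation}
of frequency $\omega=1/\tau>\omega_0$. We set
\[
\NN_\tau:=\{v\in X\setminus\{0\}:J_\tau'(v)v=0\},\qquad\JJ(\tau):=\inf_{\NN_\tau}J_\tau.
\]
The minimizers, and the corresponding breathers, are called \emph{action ground states}. They exist for every $\tau\in(0,\tau_0)$. Our first result describes their energies. Here $2^*=2d/(d-2)$ if $d\ge3$, and $2^*=\infty$ otherwise.

\begin{theorem}\label{thm:en}
Assume $(H_p)$ and let $\Sigma$ be the set of energies of all action ground states.
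\begin{itemize}
\item[(i)] If $p<p_c$, then $\Sigma=(0,\infty)$.
\item[(ii)] If $p\ge p_c$, there is $E_*>0$ such that $\Sigma=(E_*,\infty)$ or $\Sigma=[E_*,\infty)$.
\item[(iii)] If $p>p_c$, and either $d\le4$ or $p<2^*$, then $\Sigma=[E_*,\infty)$.
\end{itemize}
Moreover, if $p<2^*$ and $\omega$ is close to $\omega_0$, the energy of every action ground state of frequency $\omega$ lies between two positive constant multiples of \eqref{law}.
\end{theorem}

The second branch is not given by the Darboux argument alone, which only detects minima of the tilted level. We obtain it by a mountain pass that starts from such a minimum and has the period among its unknowns. To tell breathers apart we use
\[
I(u):=\frac1{2\pi}\int_0^T|\dot u(t)|_2^2\,dt,
\]
where $T$ is the minimal period. This number is unchanged by the symmetries of \eqref{eq}.

\begin{theorem}\label{thm:two}
Assume $(H_p)$, $p>p_c$ and $d\le4$. For every $E>E_*$ there are two breathers of energy $E$ with different values of $I$. One of them is an action ground state.
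\end{theorem}

Our answer to question 2) needs neither evenness nor hardness, and it includes frequencies below the band.

\begin{theorem}\label{thm:gap}
Assume that $U$, and $V$ if $m>0$, are bounded below by a positive multiple of $\min\{q^2,1\}$. Suppose that either
\begin{itemize}
\item[(a)] $|F'(q)|+|G'(q)|=O(|q|^{p-1})$ as $q\to0$, for some $p\ge p_c$; or
\item[(b)] $d\ge2$ and $F,G$ are of class $C^4$ near $0$.
\end{itemize}
Then there is $E_0>0$ such that every breather has energy at least $E_0$.
\end{theorem}

Under $(H_p)$, Theorems \ref{thm:en} and \ref{thm:gap} show that there is an energy threshold if and only if $p\ge p_c$, as conjectured in \cite{FKM}. Consider for instance the hard $\phi^4$ and FPU-$\beta$ lattices. For $d=1$ every positive energy occurs. For $d=2$ and $d=3$ there is a threshold. For $d=3$ the ground states have a least energy, and every larger one is taken by two breathers.

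\begin{remark}
Case (b) allows cubic terms in the potentials, although $3<p_c$ when $d=2,3$. The reason is that the band edges have no three-wave resonance. The lower bound on $U$ and $V$ serves only to control the $\ell^2$ norm of $(mu,Du)$ by the energy, where $D$ is the discrete gradient. Without it, the proof bounds $\max_t|(mu(t),Du(t))|_2$ from below.
\end{remark}

Some questions are left open. We do not know whether one can take $E_0=E_*$, or whether $E_*$ is attained when $p=p_c$. Our existence results do not cover soft or non-even potentials, and Theorem \ref{thm:gap} says nothing about periodic solutions violating \eqref{nonres}.

Section \ref{sec:ex} constructs the action ground states and Section \ref{sec:lev} studies their level. Theorem \ref{thm:en} is proved in Section \ref{sec:en}, and Theorems \ref{thm:two}--\ref{thm:gap} in Section \ref{sec:last}.

\smallskip
\noindent{\bf Notation.} We write $|\cdot|_\gamma$ for the norm of $\ell^\gamma(\Z^d)$, $(D_jx)_n=x_{n+e_j}-x_n$, $D=(D_1,\dots,D_d)$ and $\Delta=-D^*D$. For a function of time, $\|v\|_\gamma^\gamma$ is the time average of $|v|_\gamma^\gamma$, and $\|v\|_\infty$ is the supremum over time and sites. The norm of $X$ is $\|v\|:=\|v'\|_2$. Unless otherwise indicated, the constants $c,C>0$ depend only on $d$, $U$ and $V$.

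\section{Existence results for action ground states}\label{sec:ex}

Hypothesis $(H_p)$ is in force until the proof of Theorem \ref{thm:gap}. We recall the discrete Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
|x|_p^p\le C|x|_2^{p-\alpha}|Dx|_2^\alpha,\qquad\alpha=\frac{d(p-2)}2,\quad 2<p<2^*.
\end{equation}
It follows from the inequality on $\R^d$ applied to the multilinear interpolant of $x$. Using it with the exponent $p_c$, we obtain as in \cite{We}
\begin{equation}\label{GN2}
|x|_p^p\le C|x|_\infty^{p-p_c}|x|_2^{4/d}|Dx|_2^2\le C|x|_2^{p-2}|Dx|_2^2\qquad\text{for }p\ge p_c.
\end{equation}

Let $\An(x):=\sum_n\big(F(x_n)+\sum_jG(x_n+x_{n+e_j})\big)$ and let $\II(v)$ be the time average of $\An(v)$. Then
\[
\WW(x)=\frac{\omega_0^2}2|x|_2^2-\frac12|Dx|_2^2+\An(x),\qquad J_\tau=\frac12Q_\tau-\tau\II,
\]
where, since $\|v\|_2\le\|v\|$,
\begin{equation}\label{Q}
Q_\tau(v):=\frac1\tau\|v\|^2-\tau\omega_0^2\|v\|_2^2+\tau\|Dv\|_2^2\ \ge\ \omega_0\frac{\tau_0-\tau}\tau\|v\|^2+\tau\|Dv\|_2^2.
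\end{equation}
Thus $Q_\tau^{1/2}$ is an equivalent Hilbert norm on $X$. We have $\|v\|_\infty\le\max_s|v(s)|_2\le\pi\|v\|$, so $\II\in C^2(X)$.

By $(H_p)$, the functions $F'$ and $G'$ are nondecreasing, and one of them is positive on $(0,\infty)$. Hence, for $v\neq0$,
\begin{equation}\label{AR}
\II''(v)[v,v]\ge(r-1)\II'(v)v,\qquad\II'(v)v\ge r\II(v)>0,
\end{equation}
and
\begin{equation}\label{growth}
\II'(v)v\le C_R\|v\|_p^p\qquad\text{if }\|v\|_\infty\le R.
\end{equation}

The link between action and energy is the quantity
\[
\EE_\tau(v):=-\partial_\tau J_\tau(v)=\frac1\pi\int_0^\pi\Big(\frac1{2\tau^2}|v'|_2^2+\WW(v)\Big)ds.
\]
If $v$ is a critical point of $J_\tau$, the integrand is constant and $\EE_\tau(v)$ is the energy of \eqref{uv}. For every $v\in X$,
\begin{equation}\label{JE}
J_\tau(v)+\tau\EE_\tau(v)=\|v\|^2/\tau.
\end{equation}

\begin{lemma}\label{lem:neh}
For $\tau\in(0,\tau_0)$ and $v\ne0$ there is a unique $t=t_\tau(v)>0$ such that $tv\in\NN_\tau$. It is the only maximum point of $t\mapsto J_\tau(tv)$ on $(0,\infty)$. The function $\Phi(\tau,v):=J_\tau(t_\tau(v)v)$ is of class $C^1$, and
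\begin{equation}\label{dPhi}
\partial_\tau\Phi(\tau,v)=-\EE_\tau(tv),\qquad\partial_v\Phi(\tau,v)=tJ_\tau'(tv),\qquad t=t_\tau(v).
\end{equation}
Moreover, every $v\in\NN_\tau$ satisfies
\begin{equation}\label{bounds}
J_\tau(v)\ge\Big(\frac12-\frac1r\Big)Q_\tau(v),\qquad\|v\|^{p-2}\ge c(\tau_0-\tau),\qquad\frac{\|v\|^2}{2\tau^2}\le\EE_\tau(v)\le\frac{\|v\|^2}{\tau^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{AR} and \eqref{growth}, $\II'(tv)v/t$ increases from $0$ to $\infty$ with positive derivative. This gives $t_\tau(v)$, and the implicit function theorem gives its regularity and \eqref{dPhi}.

On $\NN_\tau$ we have $Q_\tau(v)=\tau\II'(v)v$, so the first bound in \eqref{bounds} follows from \eqref{AR}. The second is obvious if $\|v\|\ge1$. Otherwise it follows from \eqref{Q} and $Q_\tau(v)\le C\tau\|v\|^p$. The third follows from $\WW\ge0$, $J_\tau(v)>0$ and \eqref{JE}.
\end{proof}

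In particular $\JJ(\tau)=\inf_{v\neq0}\Phi(\tau,v)$, and by \eqref{dPhi} action ground states are critical points of $J_\tau$.

Compactness will come from a rearrangement of the type studied in \cite{Pr}. Enumerate $\Z$ as
\begin{equation}\label{order}
0,\ 1,\ -1,\ 2,\ -2,\ \dots
\end{equation}
Let $K\subset\ell^2(\Z^d)$ be the closed convex cone of nonnegative sequences that are nonincreasing, with respect to this enumeration, in each coordinate. Put $\KK:=\{v\in X:v(s)\in K\text{ for all }s\}$. For $v\in\KK$, the component $v_0$ at the origin is the largest one.

\begin{lemma}\label{lem:rear}
For every $v\in X\setminus\{0\}$ there is $v^*\in\KK\setminus\{0\}$ such that $\Phi(\tau,v^*)\le\Phi(\tau,v)$. If $v$ is an action ground state, then $v^*$ is an action ground state with the same energy.
\end{lemma}

\begin{proof}
For $x\in\ell^2$, let $R_jx$ be the decreasing rearrangement of $|x|$ along \eqref{order} on each line parallel to $e_j$. Decreasing rearrangement is a contraction in $\ell^2$. It also preserves the pointwise order of nonnegative sequences, so $R_j$ keeps the monotonicity already obtained in other directions. Therefore $v^*(s):=R_d\cdots R_1v(s)$ defines an element of $\KK\setminus\{0\}$ with $\|v^*\|\le\|v\|$.

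We claim that $\WW(R_jx)\ge\WW(x)$. Since $\WW(|x|)\ge\WW(x)$, we may take $x\ge0$. From $U(a+b)=U(a)+U(b)+\int_0^a\!\int_0^bU''(\mu+\nu)\,d\nu\,d\mu$ we get
\[
\WW(x)=\sum_n\big(V(x_n)+2dU(x_n)\big)+\frac12\int_0^\infty\!\!\int_0^\infty U''(\mu+\nu)\,e\big(\{x>\mu\},\{x>\nu\}\big)\,d\nu\,d\mu,
\]
where $e(A,B)$ counts the ordered pairs of neighbouring sites in $A\times B$. The sum is unchanged by $R_j$ and $U''>0$, so it suffices to show that $e$ does not decrease.

The pairs joining two given adjacent lines parallel to $e_j$ are at most as many as the points of the smaller of the two sections involved. Equality holds after rearrangement. On a single line the two sections are nested, say $\emptyset\neq A\subset B$. The two outer neighbours of the extreme points of $A$ are not in $A$, so
\[
e(A,B)\le2\#A-\big(2-\#(B\setminus A)\big)_+.
\]
Equality holds for initial segments of \eqref{order}. This proves the claim.

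Hence $J_\tau(tv^*)\le J_\tau(tv)$ for all $t>0$, which is the first assertion. If $v$ is a ground state and $t=t_\tau(v^*)$, then
\[
\JJ(\tau)\le J_\tau(tv^*)\le J_\tau(tv)\le J_\tau(v)=\JJ(\tau).
\]
So $t=1$ and $J_\tau(v^*)=J_\tau(v)$. This forces $\|v^*\|=\|v\|$, and the energies agree by \eqref{JE}.
\end{proof}

\begin{lemma}\label{lem:comp}
If $v^k\in\KK$ and $v^k\rightharpoonup v$ in $X$, then $v\in\KK$, $\|v^k-v\|_\infty\to0$, $\II(v^k)\to\II(v)$ and $\II'(v^k)\to\II'(v)$ strongly in $X^*$.
\end{lemma}

\begin{proof}
Each component $v_n^k$ converges uniformly on $[0,\pi]$. For $x\in K$ we have $(1+\max_j|n_j|)x_n^2\le|x|_2^2$, so the convergence is uniform in $n$ too. By interpolation $\|v^k-v\|_\gamma\to0$ for every $\gamma>2$. Take $\gamma=p$ and $\gamma=2p-2$, and recall that $|F'(q)|+|G'(q)|\le C_R|q|^{p-1}$ for $|q|\le R$. The continuity of Nemytskii operators gives the last two assertions.
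\end{proof}

\begin{proposition}\label{prop:conv}
Let $\tau_k\to\tau\in(0,\tau_0)$ and let $v^k\in\NN_{\tau_k}\cap\KK$ satisfy $J_{\tau_k}(v^k)\to b\in\R$. Then, along a subsequence, $v^k\rightharpoonup v\in\KK\setminus\{0\}$ and $\Phi(\tau,v)\le b$. If $b=\JJ(\tau)$, the convergence is strong and $v$ is an action ground state. In particular, $\JJ(\tau)$ is attained in $\KK$ for every $\tau\in(0,\tau_0)$.
\end{proposition}

\begin{proof}
By \eqref{Q} and \eqref{bounds}, $\|v^k\|$ is bounded and bounded away from zero. Let $v$ be a weak limit. Lemma \ref{lem:comp} gives $\tau\II'(v)v=\lim Q_{\tau_k}(v^k)>0$, so $v\neq0$. With $t=t_\tau(v)$,
\[
\JJ(\tau)\le J_\tau(tv)\le\liminf_kJ_{\tau_k}(tv^k)\le\limsup_kJ_{\tau_k}(tv^k)\le b.
\]
If $b=\JJ(\tau)$ these are equalities. Then $Q_\tau(v^k)\to Q_\tau(v)$, so $v^k\to v$ and $v$ is a ground state. Finally, Lemma \ref{lem:rear} provides minimizing sequences in $\NN_\tau\cap\KK$.
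\end{proof}

\section{The level of action ground states}\label{sec:lev}

The next proposition is the analogue of the relation between level and mass in \cite{DDGS,DST}.

\begin{proposition}\label{prop:lev}
The function $\JJ$ is positive and continuous on $(0,\tau_0)$, and $\JJ(\tau)\to\infty$ as $\tau\to0$. If $v\in\NN_\tau$ is an action ground state, then
\begin{equation}\label{support}
\JJ(\tau+\eps)\le\JJ(\tau)-\eps\,\EE_\tau(v)+o(\eps)\qquad\text{as }\eps\to0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Q} and \eqref{bounds}, $\JJ(\tau)\ge c\tau^{-1}(\tau_0-\tau)^{p/(p-2)}$. As an infimum of continuous functions, $\JJ$ is upper semicontinuous. It is lower semicontinuous by Proposition \ref{prop:conv}. Finally $\JJ(\tau+\eps)\le\Phi(\tau+\eps,v)$ with equality at $\eps=0$, and \eqref{dPhi} gives \eqref{support}.
\end{proof}

We now turn to the band edge, starting with the law \eqref{law}.

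\begin{proposition}\label{prop:law}
Let $p<2^*$. If $\delta:=\tau_0-\tau$ is small, every action ground state $v\in\NN_\tau$ satisfies $c\delta^\beta\le\EE_\tau(v)\le C\delta^\beta$.
\end{proposition}

\begin{proof}
With $\alpha$ as in \eqref{GN},
\[
\beta=\frac{2-\alpha}{p-2},\qquad\beta+1=\frac{p-\alpha}{p-2}>0.
\]
By Lemma \ref{lem:rear} we may take $v\in\KK$. By \eqref{bounds} it is enough to estimate $\|v\|^2$.

Let $\eps=\sqrt\delta$ and $w_n(s)=\sin s\prod_j(1-\eps|n_j|)_+$. Then $Q_\tau(w)\le C\eps^{2-d}$. For $0\le t\le1$ we have $\II(tw)\ge ct^p\eps^{-d}$. For $t\ge1$, \eqref{AR} gives $\II(tw)\ge ct^2\eps^{-d}$, so that $J_\tau(tw)<0$ if $\eps$ is small. Therefore
\[
\JJ(\tau)\le\eps^{-d}\max_{t\ge0}(C\eps^2t^2-ct^p)\le C\delta^{\beta+1}.
\]
Writing $Q=Q_\tau(v)$, we deduce from \eqref{Q} and \eqref{bounds} that
\begin{equation}\label{Qdelta}
c\delta\|v\|^2\le Q\le C\delta^{\beta+1}.
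\end{equation}
This is the upper bound.

For the lower bound, note that $v_0$ is concave, because $-v_0''=\tau^2(\nabla\WW(v))_0\ge0$. So $v_0\ge\frac12\|v\|_\infty$ on an interval of length $\pi/2$. Since $\II(v)\le CQ\to0$, we have $\|v\|_\infty\le1$ for small $\delta$.

Split $v=a\sin s+v^\perp$, where $a\in\ell^2$ and $v^\perp$ contains the higher harmonics. Then
\[
Q\ge\tau\omega_0^2\big(\|v\|^2-\|v\|_2^2\big)+\tau\|Dv\|_2^2\ge c\big(\|v^\perp\|^2+|Da|_2^2\big),
\]
whence $\max_s|Dv(s)|_2^2\le CQ$. By \eqref{growth} and \eqref{GN},
\[
Q=\tau\II'(v)v\le C\|v\|^{p-\alpha}Q^{\alpha/2},\qquad\text{that is}\qquad\|v\|^{p-\alpha}\ge cQ^{1-\alpha/2}.
\]
Insert the first inequality of \eqref{Qdelta} if $\alpha<2$, and the second if $\alpha\ge2$. In both cases $\|v\|^2\ge c\delta^\beta$.
\end{proof}

The mountain pass argument needs information on all critical points in the cone, and not only on ground states.

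\begin{proposition}\label{prop:edge}
Let $p>p_c$ and $d\le4$. For every $E>0$ there is $\tau_E\in(0,\tau_0)$ with the following property. If $\tau\in[\tau_E,\tau_0)$ and $v\in\KK\setminus\{0\}$ is a critical point of $J_\tau$, then $\EE_\tau(v)>E$.
\end{proposition}

\begin{proof}
Otherwise there are $\tau_k\to\tau_0$ and critical points $v^k\in\KK\setminus\{0\}$ of bounded energy. By \eqref{bounds} they are bounded in $X$. By Lemma \ref{lem:comp}, a weak limit $v\in\KK$ solves
\[
-\omega_0^2v''=\omega_0^2v+\Delta v+\nabla\An(v).
\]
Multiplying by $\sin s$ and integrating, we get $-\Delta a=h$, where
\[
a=\int_0^\pi v\sin s\,ds\in\ell^2,\qquad h=\int_0^\pi\nabla\An(v)\sin s\,ds\ge0.
\]
Take $\chi\in C_c^\infty(\R^d)$, nonnegative and equal to $1$ on the ball of radius $2$. Put $\chi^R_n=\chi(n/R)$. Since $d\le4$,
\[
h_0\le\sum_nh_n\chi_n^R=-\sum_na_n(\Delta\chi^R)_n\le CR^{\frac d2-2}\Big(\sum_{|n|\ge R}a_n^2\Big)^{1/2}\to0\qquad\text{as }R\to\infty.
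\]
As $(\nabla\An(v))_0\ge F'(v_0)+G'(v_0)$, it follows that $v_0=0$, and so $v=0$. Hence $\|v^k\|_\infty\to0$. Now \eqref{growth}, \eqref{GN2} and \eqref{Q} yield
\[
0<Q_{\tau_k}(v^k)\le C\|v^k\|_\infty^{p-p_c}\|v^k\|^{4/d}\|Dv^k\|_2^2=o(1)\,Q_{\tau_k}(v^k),
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:en}}\label{sec:en}

For $E>0$ we introduce the tilted level
\[
f_E(\tau):=\JJ(\tau)+E\tau.
\]
The following lemma is the Darboux-type argument of \cite[Section 4]{DDGS}, transposed to our setting.

\begin{lemma}\label{lem:darboux}
Suppose that some action ground state in $\NN_{\bar\tau}$ has energy less than $E$. Then $f_E$ attains its minimum over $(0,\bar\tau]$ at a point $\tau_1<\bar\tau$, with $f_E(\tau_1)<f_E(\bar\tau)$. Every action ground state in $\NN_{\tau_1}$ has energy $E$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:lev}, $f_E$ is continuous and diverges at $0$, so a minimum point $\tau_1$ exists. Applying \eqref{support} at $\bar\tau$ with small $\eps<0$ gives $f_E(\bar\tau+\eps)<f_E(\bar\tau)$. Thus $f_E(\tau_1)<f_E(\bar\tau)$ and $\tau_1$ is an interior point. If $v\in\NN_{\tau_1}$ is a ground state, then
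\[
0\le f_E(\tau_1+\eps)-f_E(\tau_1)\le\eps\big(E-\EE_{\tau_1}(v)\big)+o(\eps)
\]
for small $\eps$ of either sign. Hence $\EE_{\tau_1}(v)=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:en}]
Let $E_*:=\inf\Sigma$. By Proposition \ref{prop:conv} and Lemma \ref{lem:darboux},
\[
(E_*,\infty)\subset\Sigma\subset(0,\infty).
\]
The last assertion of the theorem is Proposition \ref{prop:law}. If $p<p_c$ then $\beta>0$, so the same proposition gives $E_*=0$. This proves (i).

Let $p\ge p_c$ and $v\in\NN_\tau$ with $\|v\|\le1$. By \eqref{growth}, \eqref{GN2} and \eqref{Q},
\[
Q_\tau(v)\le C\tau\|v\|^{p-2}\|Dv\|_2^2\le C\|v\|^{p-2}Q_\tau(v).
\]
So $\|v\|\ge c$ on $\NN_\tau$, uniformly in $\tau$. By \eqref{bounds} $E_*>0$, which proves (ii).

For (iii), take ground states $v^k\in\NN_{\tau_k}\cap\KK$ with energies tending to $E_*$. By \eqref{bounds}, $\tau_k$ stays away from $0$. It stays away from $\tau_0$ by Proposition \ref{prop:edge} if $d\le4$, and by Proposition \ref{prop:law} if $p<2^*$, since $\beta<0$. By the continuity of $\JJ$ and Proposition \ref{prop:conv}, a subsequence converges strongly to a ground state of energy $E_*$.
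\end{proof}

\begin{remark}\label{rem:global}
In case (iii), the ground states with energy close to $E_*$ are not global minima of the tilted level. Indeed, by \eqref{support} the upper right Dini derivative of $f_{E_*}$ is nonpositive everywhere, and it is at most $-1$ near $\tau_0$. Hence $f_{E_*}(\tau)>E_*\tau_0$ for all $\tau$. Ground states of bounded energy have $\tau$ in a compact subset of $(0,\tau_0)$. So those with energy $E$ close to $E_*$ satisfy $f_E(\tau)>E\tau_0$. On the other hand, if $p<2^*$, then $f_E(\tau)\to E\tau_0$ as $\tau\to\tau_0$. By \eqref{JE}, the inequality $f_E(\tau)>E\tau_0$ means that $E<\omega_0I(u)$: at equal $I$, these breathers carry less energy than linear waves at the top of the band.
\end{remark}

\section{Proof of Theorems \ref{thm:two}--\ref{thm:gap}}\label{sec:last}

For Theorem \ref{thm:two} we work in the cone $\KK$. We must first check that this constraint creates no spurious critical points. Invariant cones of unimodal sequences were used for the discrete Schr\"odinger equation in \cite{He}.

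\begin{lemma}\label{lem:cone}
If $v\in\NN_\tau\cap\KK$ and $J_\tau'(v)z\ge0$ for all $z\in\KK$, then $J_\tau'(v)=0$.
\end{lemma}

\begin{proof}
We first show that $\nabla\WW$ maps $K$ into itself. We have
\[
(\nabla\WW(x))_n=V'(x_n)+\sum_{|n'-n|=1}U'(x_n+x_{n'}),
\]
and $U',V'$ are nonnegative and nondecreasing on $[0,\infty)$. Fix $x\in K$ and a line parallel to $e_j$. The term $V'(x_n)$ and the terms coming from bonds orthogonal to $e_j$ are nonincreasing along \eqref{order}.

For the remaining two terms, let $y_1\ge y_2\ge\dots$ be the values of $x$ on the line, listed according to \eqref{order}. The sums over the bonds of the line are $b_1=y_1+y_2$ and $b_i=y_{i-1}+y_{i+1}$ for $i\ge2$. They form a nonincreasing sequence. The two terms equal $U'(b_1)+U'(b_2)$ at the first site, and $U'(b_{i-1})+U'(b_{i+1})$ at the $i$-th site for $i\ge2$. So they are nonincreasing too.

Now let $z\in X$ solve $-z''=\tau^2\nabla\WW(v)$. The Green function of this problem is nonnegative, so $z\in\KK$. The gradient of $J_\tau$ at $v$ is $(v-z)/\tau$. Therefore
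\[
0\le J_\tau'(v)z=J_\tau'(v)(z-v)=-\|z-v\|^2/\tau,
\]
and $z=v$.
\end{proof}

We use the following form of the mountain pass theorem. It is the theorem for continuous functions on complete metric spaces \cite{CDM}, applied to a convex set; see also \cite{Sz}. Let $M$ be a closed convex subset of a Banach space, let $\Psi$ be of class $C^1$ near $M$, and let $x^0,x^1\in M$. Let $b$ be the infimum, over the paths in $M$ from $x^0$ to $x^1$, of the maximum of $\Psi$ along the path. If $b>\max\{\Psi(x^0),\Psi(x^1)\}$, there are $\zeta^k\in M$ and $\eps_k\to0$ such that
\begin{equation}\label{PS}
\Psi(\zeta^k)\to b,\qquad\Psi'(\zeta^k)(\zeta-\zeta^k)\ge-\eps_k\|\zeta-\zeta^k\|\quad\text{for all }\zeta\in M.
\end{equation}
Treating the multiplier as an unknown of a minimax problem is an idea used in \cite{HT} for Schr\"odinger equations. Below we add a penalization that keeps the period away from the band edge.

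\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix $E>E_*$ and a ground state in $\NN_{\bar\tau}\cap\KK$ of energy less than $E$. Let $\tau_1<\bar\tau$ be given by Lemma \ref{lem:darboux}, and let $v^1\in\NN_{\tau_1}\cap\KK$ be a ground state. It has energy $E$, and it is our first breather. By Proposition \ref{prop:edge}, $\bar\tau<\tau_E$.

\smallskip
{\em Step 1: the minimax.} Choose an increasing $C^1$ diffeomorphism $\theta:\R\to(0,\tau_0)$ with $\theta'$ bounded and $\theta(0)=\tau_E$. The linear functional $L(v):=\int_0^\pi v_0\,ds$ is positive on $\KK\setminus\{0\}$. Define
\[
M:=\R\times\{w\in\KK:L(w)=1\},\qquad\Psi(\lambda,w):=\Phi(\theta(\lambda),w)+E\theta(\lambda)-\lambda_+^2.
\]
Put $w^1=v^1/L(v^1)$ and $x^0=(\theta^{-1}(\tau_1),w^1)$, so that $\Psi(x^0)=f_E(\tau_1)$. Since $\Phi$ decreases in $\tau$, we can pick $x^1=(\lambda_1,w^1)$ with $\lambda_1>0$ and $\Psi(x^1)<\Psi(x^0)$. Every path from $x^0$ to $x^1$ meets $\{\lambda=\theta^{-1}(\bar\tau)\}$. There $\lambda<0$, and so $\Psi\ge f_E(\bar\tau)$. Hence
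\[
b\ge f_E(\bar\tau)>f_E(\tau_1),
\]
and we obtain a sequence $\zeta^k=(\lambda_k,w^k)$ satisfying \eqref{PS}.

\smallskip
{\em Step 2: compactness.} Let $\tau_k=\theta(\lambda_k)$, $t_k=t_{\tau_k}(w^k)$ and $v^k=t_kw^k\in\NN_{\tau_k}\cap\KK$. Varying $\lambda$ in \eqref{PS} and using \eqref{dPhi}, we find
\begin{equation}\label{dlambda}
\theta'(\lambda_k)\big(E-\EE_{\tau_k}(v^k)\big)-2(\lambda_k)_+\to0.
\end{equation}
As $\EE\ge0$, the sequence $\lambda_k$ is bounded above. Then $J_{\tau_k}(v^k)\ge\JJ(\tau_k)$ is bounded, and $\lambda_k$ is bounded below by Proposition \ref{prop:lev}. Along a subsequence $\lambda_k\to\lambda$ and $\tau_k\to\tau:=\theta(\lambda)$. By Proposition \ref{prop:conv} we may also assume $v^k\rightharpoonup v\in\KK\setminus\{0\}$. Thus $t_k=L(v^k)\to L(v)>0$, and $w^k$ is bounded.

Given $z\in\KK\setminus\{0\}$, take $\zeta=(\lambda_k,z/L(z))$ in \eqref{PS}. Since $J'_{\tau_k}(v^k)w^k=0$, this gives $\liminf_kJ'_{\tau_k}(v^k)z\ge0$. By Lemma \ref{lem:comp}, $J_\tau'(v)z\ge0$. The choice $z=v$ yields
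\[
Q_\tau(v)\ge\tau\II'(v)v=\lim_kQ_{\tau_k}(v^k).
\]
So $v^k\to v$ strongly and $v\in\NN_\tau$. By Lemma \ref{lem:cone}, $v$ is a critical point of $J_\tau$.

\smallskip
{\em Step 3: the energy.} In the limit, \eqref{dlambda} reads $\theta'(\lambda)(E-\EE_\tau(v))=2\lambda_+$. If $\lambda>0$, then $\tau>\tau_E$ and $\EE_\tau(v)<E$, against Proposition \ref{prop:edge}. So $\lambda\le0$, $\EE_\tau(v)=E$ and $J_\tau(v)+E\tau=b$.

For a nonzero critical point in $\KK$, the concave function $v_0$ is positive on $(0,\pi)$. Hence \eqref{uv} has minimal period $2\pi\tau$, and $I(u)=\|v\|^2/\tau$. By \eqref{JE}, our two breathers have $I=f_E(\tau_1)$ and $I=b>f_E(\tau_1)$ respectively.
\end{proof}

It remains to prove Theorem \ref{thm:gap}, so we now drop $(H_p)$. As in \cite{We}, the threshold comes from \eqref{GN2}. The new points are that all harmonics must be handled, uniformly in $\omega$, and that quadratic forces must be shown to be harmless.

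\begin{proof}[Proof of Theorem \ref{thm:gap}]
In case (b) we set $p=4$, so that $p\ge p_c$ in both cases. Let $u$ be a breather of frequency $\omega$. Put
\[
y:=Bu:=(mu,D_1u,\dots,D_du),\qquad\eps:=\max_t|y(t)|_2.
\]
The lower bound on $U$ and $V$ gives $\eps^2\le CE(u)$ when $E(u)$ is small. So it suffices to show that $y=0$ if $\eps$ is below a constant independent of $\omega$. Indeed, in that case $\ddot u=0$, and $u$ is constant by periodicity.

\smallskip
{\em Step 1: the equation in Fourier variables.} For $\eta\in\R^{d+1}$ let $N(\eta):=F(\eta_0/m)+\sum_{j\ge1}G(\eta_j)$, the first term being absent if $m=0$. With $g_n:=\nabla N(y_n)$, equation \eqref{eq} reads $\ddot u+B^*(y+g)=0$. Hence
\[
\ddot y+BB^*(y+g)=0.
\]
Take the Fourier transform in time and space, with dual variables $k\in\Z$ and $\xi\in(\R/2\pi\Z)^d$. The symbol of $B$ is $\mathsf b(\xi)=(m,e^{i\xi_1}-1,\dots,e^{i\xi_d}-1)$, and
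\[
|\mathsf b(\xi)|^2=m^2+4\sum_j\sin^2\frac{\xi_j}2=\omega_0^2-4\sum_j\cos^2\frac{\xi_j}2.
\]
The components of $B$ commute, so $\hat y(k,\xi)$ is parallel to $\mathsf b(\xi)$ almost everywhere. If $\Pi(\xi)$ is the orthogonal projection onto $\mathsf b(\xi)$, we obtain
\begin{equation}\label{fourier}
\sigma\hat y=\Pi\hat g,\qquad\Pi\hat y=\hat y,\qquad\sigma(k,\xi):=\frac{k^2\omega^2}{|\mathsf b(\xi)|^2}-1.
\end{equation}
For $k=0$ we have $\sigma=-1$. By \eqref{nonres}, every $k\neq0$ falls in one of the following cases:
\begin{equation}\label{sigma}
\begin{aligned}
\omega_0^2|\sigma|&\ge(k^2\omega^2-\omega_0^2)+4\sum_j\cos^2\frac{\xi_j}2&&\text{if }|k|\omega>\omega_0,\\
\omega_0^2|\sigma|&\ge(m^2-k^2\omega^2)+4\sum_j\sin^2\frac{\xi_j}2&&\text{if }|k|\omega<m.
\end{aligned}
\end{equation}

\smallskip
{\em Step 2: the nearly resonant set.} Let $S:=\{(k,\xi):|\sigma|\le\delta\}$ and $\vec\pi:=(\pi,\dots,\pi)$. By \eqref{sigma}, if $(k,\xi)\in S$ then $(k\omega,\xi)$ is within $C\sqrt\delta$ of one of the points
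\[
(\pm\omega_0,\vec\pi),\qquad(\pm m,0).
\]
The last two occur only if $m>0$.

No three of these points, repetitions allowed, add up to zero. In fact, $\vec\pi$ would have to appear an even number of times. This is impossible if $m=0$. If $m>0$, the frequencies would add up to $\pm m\pm m\pm m$ or to $\pm\omega_0\pm\omega_0\pm m$, and none of these numbers vanishes. Note also that \eqref{nonres} implies $\omega>\omega_0-m$. We can therefore fix $\delta\in(0,1)$, depending only on $m$ and $d$, such that
\begin{equation}\label{S}
0\notin S+S+S,\qquad\text{and at most four values of }k\text{ occur in }S.
\end{equation}

Define real functions $y^S$, $y^R$, $z$ and a number $\rho\ge0$ by
\[
\hat y^S=\mathbf 1_S\,\hat y,\qquad y^R=y-y^S,\qquad\hat z=(\operatorname{sgn}\sigma)\,\hat y^S,\qquad\rho^2=\sum_k\int\mathbf 1_S|\sigma||\hat y|^2\,\frac{d\xi}{(2\pi)^d}.
\]
Let $\langle\cdot,\cdot\rangle$ be the time average of the $\ell^2$ scalar product. By \eqref{fourier} and Plancherel's identity,
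\begin{equation}\label{rho}
\rho^2=\langle g,z\rangle,\qquad\|y^R\|_2\le\delta^{-1}\|g\|_2.
\end{equation}
Each of $y^S$ and $z$ has at most four time harmonics $\phi$, and they satisfy $|\phi|_2\le\eps$. By \eqref{sigma}, we also have $|D\tilde\phi|_2\le\omega_0\rho$, where $\tilde\phi_n$ is either $\phi_n$ or $(-1)^{n_1+\dots+n_d}\phi_n$. Thus \eqref{GN2} gives
\begin{equation}\label{key}
\|y^S\|_p^p+\|z\|_p^p\le C\eps^{p-2}\rho^2.
\end{equation}
Moreover $\|y^S\|_\infty\le4\eps$, and so $\|y^R\|_\infty\le5\eps$.

\smallskip
{\em Step 3: conclusion.} Let $\eps$ be small. In case (a) we have $|g_n|\le C|y_n|^{p-1}$, and in case (b) $|g_n|\le C|y_n|^2$. In both cases $\|g\|_2^2\le C\|y\|_p^p$, and \eqref{rho} yields
\[
\|y^R\|_2^2\le C\|y\|_p^p,\qquad\|y^R\|_p^p\le\|y^R\|_\infty^{p-2}\|y^R\|_2^2\le C\eps^{p-2}\|y\|_p^p.
\]
Therefore $\|y\|_p\le2\|y^S\|_p$. We claim that
\begin{equation}\label{claim}
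\langle g,z\rangle\le C\|y^S\|_p^{p-1}\|z\|_p.
\end{equation}
In case (a) this is H\"older's inequality. In case (b), write $g_n=\Gamma(y_n,y_n)+O(|y_n|^3)$ with $\Gamma$ bilinear and symmetric. By \eqref{S}, $\langle\Gamma(y^S,y^S),z\rangle=0$. Since $\Gamma(y,y)-\Gamma(y^S,y^S)=\Gamma(y^R,y+y^S)$, we get
\[
\langle g,z\rangle\le C\big(\|y^R\|_2\|y+y^S\|_4+\|y\|_4^3\big)\|z\|_4\le C\|y^S\|_4^3\|z\|_4,
\]
which is \eqref{claim}.

Together, \eqref{rho}, \eqref{claim} and \eqref{key} give $\rho^2\le C\eps^{p-2}\rho^2$, with $C$ independent of $\omega$. For small $\eps$ this forces $\rho=0$. Then $y^S=0$ by \eqref{key}, and so $y=0$.
\end{proof}

\end{document}
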